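\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}
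\title{Comultiplication for shifted Yangians by a universal formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Finkelberg, Kamnitzer, Pham, Rybnikov
and Weekes that shifted Yangians admit coproducts compatible with the shift
homomorphisms. A single formula, read off from the ordinary Yangian, defines
these coproducts for all coweights and every semisimple Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Shifted Yangians}
Let $\fg$ be a complex semisimple Lie algebra and let $Y$ be its Yangian, with
Drinfeld currents $E_i(u),F_i(u),H_i(u)$. For a coweight $\mu$, the shifted
Yangian $Y_\mu$ is obtained by letting $H_i(u)$ begin with
$u^{\la\mu,\alpha_i\ra}$ instead of $1$, see~\cite{BK,KWWY,BFN}. For simply-laced
$\fg$, Finkelberg, Kamnitzer, Pham, Rybnikov and Weekes
\cite[Theorems~4.8 and~4.12]{FKPRW} extended the coproduct $\Delta$ of $Y$ to
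homomorphisms
\[
\Delta_{\mu_1,\mu_2}\colon Y_{\mu_1+\mu_2}\longrightarrow Y_{\mu_1}\otimes Y_{\mu_2}
\]
which commute with the shift homomorphisms. For $\fg=\fsl_2$ they related these
maps to the quantum open Toda lattice.

Their proof has four stages. A PBW theorem for all $Y_\mu$ shows that the shift
homomorphisms are injective. A finite presentation in the style of~\cite{L1} is
given for antidominant $\mu$. Its relations are checked case by case. Finally,
the general coproduct is obtained by restricting an antidominant one, and is
shown to be independent of choices. The same scheme underlies the trigonometric
analogues in~\cite{FT1,HLL}. For antidominant shifts in classical types one can
also pass through an RTT realization~\cite{FPT,FrT}.

\subsection{A universal formula}
We first show (Proposition~\ref{P:factor}) that in the ordinary Yangian
\begin{equation}\label{E:factor}
\begin{aligned}
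\Delta E_i(u)&=E_i(u)\otimes1+\big(H_i(u)\otimes1\big)A_i(u),\\
\Delta F_i(u)&=1\otimes F_i(u)+\big(1\otimes H_i(u)\big)B_i(u),\\
\Delta H_i(u)&=\big(H_i(u)\otimes H_i(u)\big)C_i(u),
\end{aligned}
\end{equation}
where the series $A_i,B_i,C_i$ contain only $F$'s in the first tensor factor and
only $E$'s in the second. We never need to compute them. The right-hand sides
make sense in any $Y_{\mu_1}\otimes Y_{\mu_2}$, once nonnegative powers of $u$
are discarded in the first two lines. The resulting assignment commutes with
shifts, because the relevant shifts fix $A_i,B_i,C_i$.

This compatibility also forces the assignment to be a homomorphism. Indeed, one
may shift by any polynomial in $u$. The shift by $1+\eps u^N$ embeds a certain
algebra $\CY$ into $Y[\eps]$ (Lemma~\ref{L:embed}), and for large $N$ both
$Y_{\mu_1}$ and $Y_{\mu_2}$ are quotients of $\CY$. So the relations pass from
left to right along
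\[
(Y\otimes Y)[\eps]\ \hookleftarrow\ \CY\otimes_{\BC[\eps]}\CY\
\twoheadrightarrow\ Y_{\mu_1}\otimes Y_{\mu_2}.
\]
This gives the coproducts for all coweights at once (Theorem~\ref{T:main}),
together with the explicit formulas of the antidominant case
(Corollary~\ref{C:anti}).

We quote two results, both about the unshifted algebra $Y$ and both also taken
as known in~\cite{FKPRW}: its triangular decomposition (Theorem~\ref{T:tri}) and
its coproduct (Theorem~\ref{T:Drinfeld}). We need no PBW theorem or finite
presentation for $Y_\mu$, and no injectivity of maps between shifted Yangians.
The Lie algebra $\fg$ need not be simply-laced.

\subsection{Earlier work}
For $\fsl_2$, the shape~\eqref{E:factor} is visible in Molev's
formulas~\cite[Definition~2.24]{M}. In~\cite[Section~6]{FKPRW} these formulas
are shown to persist under antidominant shifts, and it is remarked that explicit
formulas in other types would transfer similarly. For general $\fg$, the leading
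terms of~\eqref{E:factor} go back to Knight~\cite{K}. Hernandez and
Zhang~\cite[Lemma~2.5]{HZ} extended them to all shifts, and Zhang
\cite[Section~2.3]{Z} recorded that the remainders in the first two lines are
linear in the coefficients of $H_i(u)$. The third line is a close relative of
Zhang's factorization by Theta series, whose coefficients lie in the same
subalgebra~\cite[Proposition~5.11]{Z}. The shifted statements in these works
presuppose the existence of $\Delta_{\mu_1,\mu_2}$. Our contribution is to deduce
its existence from the shape of the formula.

\section{Shifted Yangians}

In this section we fix notation and construct the algebra $\CY$. Let
$\{\alpha_i\}_{i\in I}$ be the simple roots of $\fg$. We use the invariant form
for which the short roots of each simple factor have square length $2$, and put
$a_{ij}=\alpha_i\cdot\alpha_j$.

\begin{Def}
Let $Y_\infty$ be the $\BC$-algebra generated by $E_i^{(r)},F_i^{(r)},H_i^{(p)}$
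($i\in I$, $r\geq1$, $p\in\BZ$) subject to the relations below. In them $X=E$
goes with the upper sign and $X=F$ with the lower sign.
\begin{gather}
[H_i^{(p)},H_j^{(q)}]=0,\label{E:HH}\\
[E_i^{(r)},F_j^{(s)}]=\delta_{ij}H_i^{(r+s-1)},\label{E:EF}\\
[H_i^{(p+1)},X_j^{(r)}]-[H_i^{(p)},X_j^{(r+1)}]
=\pm\tfrac{a_{ij}}2\big(H_i^{(p)}X_j^{(r)}+X_j^{(r)}H_i^{(p)}\big),\label{E:HX}\\
[X_i^{(r+1)},X_j^{(s)}]-[X_i^{(r)},X_j^{(s+1)}]
=\pm\tfrac{a_{ij}}2\big(X_i^{(r)}X_j^{(s)}+X_j^{(s)}X_i^{(r)}\big),\label{E:XX}\\
\operatorname{sym}_{r_1,\dots,r_n}
[X_i^{(r_1)},\cdots[X_i^{(r_n)},X_j^{(s)}]\cdots]=0
\quad(i\neq j,\ n=1-2a_{ij}/a_{ii}).\label{E:Serre}
\end{gather}
Put $X_i(u)=\sum_{r\geq1}X_i^{(r)}u^{-r}$ and
$H_i(u)=\sum_{p\in\BZ}H_i^{(p)}u^{-p}$. For a coweight $\mu$, the {\em shifted
Yangian} $Y_\mu$ is obtained from $Y_\infty$ by imposing
\begin{equation}\label{E:mu}
H_i(u)=u^{\la\mu,\alpha_i\ra}\big(1+O(u^{-1})\big)\qquad(i\in I).
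\end{equation}
The ordinary Yangian is $Y=Y_0$.
\end{Def}

Write $Y^<,Y^=,Y^>$ for the subalgebras of $Y$ generated by the $F$'s, the $H$'s
and the $E$'s respectively. The following standard consequence of the PBW
theorem for $Y$ (\cite{L2}, \cite[Appendix~B]{FT2}) is stated
in~\cite[Section~2.5]{GTL1}.

\begin{Thm}\label{T:tri}
Multiplication $Y^<\otimes Y^=\otimes Y^>\to Y$ is bijective. The algebra $Y^=$
is the polynomial ring in the $H_i^{(p)}$, $p\geq1$. The algebras $Y^<$ and
$Y^>$ have~\eqref{E:XX} and~\eqref{E:Serre} as defining relations.
\end{Thm}

In particular $Y^<$ and $Y^>$ map to $Y_\infty$, each generator going to its
namesake. We use these maps without further notation.

\subsection{Shifts by polynomials}
Let $R=\BC[\eps]$. Let $\CF$ be the free associative $R$-algebra on the symbols
$E_i^{(r)},F_i^{(r)},H_i^{(p)}$, and let $\CI\subset\CF$ be the ideal of the
relations \eqref{E:HH}--\eqref{E:Serre}, so that $\CF/\CI=Y_\infty[\eps]$. We
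regard $Y_\mu$ as a quotient of $Y_\infty[\eps]$ in which $\eps=0$. For a series
$Z$ in $u$, let $(Z)_-$ be the sum of its terms with strictly negative exponent.

Given $I$-tuples $f,g$ of polynomials $f_i=\sum_kf_{ik}u^k$ and
$g_i=\sum_lg_{il}u^l$ in $R[u]$, define an $R$-algebra endomorphism
$\iota_{f,g}$ of $\CF$ by
\[
E_i(u)\mapsto\big(f_iE_i(u)\big)_-,\qquad
F_i(u)\mapsto\big(g_iF_i(u)\big)_-,\qquad
H_i(u)\mapsto f_ig_iH_i(u).
\]
Thus $E_i^{(r)}\mapsto\sum_kf_{ik}E_i^{(r+k)}$, and so on. The
relation~\eqref{E:EF} is sent to
\[
\sum_{k,l}f_{ik}\,g_{jl}
\big([E_i^{(r+k)},F_j^{(s+l)}]-\delta_{ij}H_i^{(r+k+s+l-1)}\big).
\]
By multilinearity, every other relation is likewise sent to a linear combination
of copies of itself with raised upper indices. Hence
\begin{equation}\label{E:preserve}
\iota_{f,g}(\CI)\subset\CI.
\end{equation}
For antidominant coweights $\eta_1,\eta_2$, the monomials
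$f_i=u^{-\la\eta_1,\alpha_i\ra}$ and $g_i=u^{-\la\eta_2,\alpha_i\ra}$ induce the
usual {\em shift homomorphism}
$\iota_{\mu,\eta_1,\eta_2}\colon Y_\mu\to Y_{\mu+\eta_1+\eta_2}$.

\subsection{The algebra $\CY$}
Fix an integer $N\geq1$, and let $\CY$ be the quotient of $Y_\infty[\eps]$ by
\[
H_i^{(-N)}=\eps,\qquad H_i^{(p)}=0\quad(p<-N),\qquad i\in I.
\]
If $\la\mu,\alpha_i\ra<N$ for all $i$, then these relations hold in $Y_\mu$, so
$Y_\mu$ is a quotient of $\CY$.

Let $c$ be the tuple with all entries equal to $1+\eps u^N$. In $Y[\eps]$ the
series $(1+\eps u^N)H_i(u)$ has leading term $\eps u^N$. Therefore $\iota_{c,1}$
and $\iota_{1,c}$ induce homomorphisms $\CY\to Y[\eps]$.

\begin{Lem}\label{L:embed}
The $R$-module $\CY$ is free, and $\iota_{c,1},\iota_{1,c}\colon\CY\to Y[\eps]$
are injective. Consequently
$\iota_{c,1}\otimes\iota_{1,c}\colon\CY\otimes_R\CY\to(Y\otimes Y)[\eps]$ is
injective.
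\end{Lem}

\begin{proof}
Let $\sE,\sF,\sH\subset\CY$ be the $R$-spans of the three kinds of generators.
By~\eqref{E:HX} and induction on $p$, starting from $H_i^{(-N-1)}=0$, we have
$\sH\sF\subset\sF\sH$ and $\sE\sH\subset\sH\sE$. By~\eqref{E:EF} we have
$\sE\sF\subset\sF\sE+\sH$. These rules replace a word by words that are shorter
or have fewer pairs of letters out of the order $F,H,E$. So if $\CH$ is the
polynomial ring over $R$ in the symbols $H_i^{(p)}$, $p>-N$, then multiplication
\[
m\colon Y^<[\eps]\otimes_R\CH\otimes_RY^>[\eps]\longrightarrow\CY
\]
is surjective.

Under the decomposition of $Y[\eps]$ given by Theorem~\ref{T:tri}, we have
$\iota_{c,1}\circ m=\mathrm{id}\otimes\phi\otimes\sigma$ for the $R$-algebra maps
\begin{align*}
\phi&\colon\CH\to Y^=[\eps],&H_i^{(p)}&\mapsto\eps H_i^{(p+N)}+H_i^{(p)},\\
\sigma&\colon Y^>[\eps]\to Y^>[\eps],&E_i^{(r)}&\mapsto E_i^{(r)}+\eps E_i^{(r+N)}.
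\end{align*}
(In the target of $\phi$ we have $H_i^{(p)}=\delta_{p,0}$ for $p\leq0$.) The map
$\phi$ is injective, because over $\BC(\eps)$ it is an invertible triangular
change of variables. The map $\sigma$ is the identity modulo $\eps$. It
therefore preserves the lowest nonzero coefficient of a polynomial in $\eps$,
and is injective too.

A tensor product of injective maps between free $R$-modules is injective, so
$\iota_{c,1}\circ m$ is injective. Hence $m$ is bijective, $\CY$ is free, and
$\iota_{c,1}$ is injective. For $\iota_{1,c}$, exchange the roles of $Y^>$ and
$Y^<$. The last assertion follows from the same fact about tensor products.
\end{proof}

\begin{Rem}
The algebra $\CY$ is modelled on the algebra $\widetilde Y$
of~\cite[Section~3]{FKPRW}, where the leading coefficient of $H_i(u)$ is made a
central variable in order to prove the antidominant PBW theorem. Shifts by
polynomials other than monomials appear in~\cite[Section~10]{FT1} in the
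trigonometric case. For Yangians they arise from tensoring with one-dimensional
modules, see~\cite{HZ,Z}. We choose $1+\eps u^N$ because its degree is large
enough to accommodate dominant shifts, while its reduction modulo $\eps$ makes
$\sigma$ injective.
\end{Rem}

\section{Coproduct}

\subsection{The ordinary Yangian}
In any $Y_\mu$ we define elements $h_i,S_i$ by
\[
H_i(u)=u^{\la\mu,\alpha_i\ra}
\big(1+h_iu^{-1}+(S_i+\tfrac12h_i^2)u^{-2}+\cdots\big).
\]
They are preserved by the shift homomorphisms. In $Y$, the cases $p=0,1$
of~\eqref{E:HX} give Levendorskii's relations~\cite{L1}
\begin{equation}\label{E:S}
[h_i,X_j^{(r)}]=\pm a_{ij}X_j^{(r)},\qquad[S_i,X_j^{(r)}]=\pm a_{ij}X_j^{(r+1)}.
\end{equation}
The elements $E_i^{(1)},F_i^{(1)},h_i$ define a homomorphism $U(\fg)\to Y$. For a
positive root $\gamma$, let $E_\gamma\in Y^>$ and $F_\gamma\in Y^<$ be the images
of root vectors of weights $\gamma$ and $-\gamma$ which are dual under the
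invariant form, with $E_{\alpha_j}=E_j^{(1)}$ and $F_{\alpha_j}=F_j^{(1)}$.

The next result is Drinfeld's. See~\cite[Section~4]{GNW} for simple
$\fg\neq\fsl_2$ and~\cite[Section~2.9]{M} for $\fsl_2$. The Yangian of a
semisimple Lie algebra is the tensor product of those of its simple factors.

\begin{Thm}\label{T:Drinfeld}
There is an algebra homomorphism $\Delta\colon Y\to Y\otimes Y$ for which
$E_i^{(1)},F_i^{(1)},h_i$ are primitive and
\[
\Delta S_i=S_i\otimes1+1\otimes S_i
-\sum_{\gamma>0}(\alpha_i\cdot\gamma)\,F_\gamma\otimes E_\gamma.
\]
\end{Thm}

Put $\CB=Y^<\otimes Y^>$.

\begin{Prop}\label{P:factor}
For each $i\in I$ there are series $A_i(u),B_i(u)\in u^{-1}\CB[[u^{-1}]]$ and
$C_i(u)\in1+u^{-1}\CB[[u^{-1}]]$ such that~\eqref{E:factor} holds.
\end{Prop}

\begin{proof}
Write $E,F,H\in Y[[u^{-1}]]$ for $E_i(u),F_i(u),H_i(u)$. Note that $H$ is
invertible. We begin with two commutation properties.

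Put $Z^{(r)}=H^{-1}X_j^{(r)}H-X_j^{(r)}$ and $d=\pm a_{ij}/2$.
Multiply~\eqref{E:HX} by $u^{-p}$, sum over $p$, and multiply by $H^{-1}$ on the
left. The result is $(u+d)Z^{(r)}=Z^{(r+1)}-2dX_j^{(r)}$. Iterating, we get
$Z^{(r)}=-2d\sum_{k\geq0}(u+d)^{-k-1}X_j^{(r+k)}$. Therefore
\begin{equation}\label{E:normal}
Y^<H\subset H\,Y^<[[u^{-1}]],\qquad Y^>H\subset H\,Y^>[[u^{-1}]].
\end{equation}
Next, for every positive root $\gamma$,
\begin{equation}\label{E:root}
[F_\gamma,E]\in\delta_{\gamma,\alpha_i}+H\,Y^<[[u^{-1}]],\qquad
[F,E_\gamma]\in\delta_{\gamma,\alpha_i}+H\,Y^>[[u^{-1}]].
\end{equation}
Indeed, for $\gamma=\alpha_j$ both commutators equal $\delta_{ij}(1-H)$,
by~\eqref{E:EF}. Any other root vector is a bracket of root vectors of smaller
height. So~\eqref{E:root} follows by induction from the Jacobi identity
and~\eqref{E:normal}, since the outer commutator kills the constants.

Now let $T=S_i/a_{ii}$ and $D=\ad\Delta T$. We have
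\[
\Delta T=T\otimes1+1\otimes T-\Omega,\qquad
\Omega=\sum_{\gamma>0}\frac{\alpha_i\cdot\gamma}{a_{ii}}\,
F_\gamma\otimes E_\gamma\in\CB.
\]
The spaces
\[
M_1=(H\otimes1)\,\CB[[u^{-1}]],\qquad M_2=(1\otimes H)\,\CB[[u^{-1}]]
\]
are stable under $\ad\Omega$ by~\eqref{E:normal}. They are stable under
$\ad(T\otimes1+1\otimes T)$ by~\eqref{E:HH} and~\eqref{E:S}. Hence the operators
$(u\mp D)^{-1}=\sum_{k\geq0}u^{-k-1}(\pm D)^k$ send $M_1$ into $u^{-1}M_1$ and
$M_2$ into $u^{-1}M_2$.

By~\eqref{E:S} we have $(u-\ad T)E=E_i^{(1)}$ and $(u+\ad T)F=F_i^{(1)}$. Using
these identities, their images under $\Delta$, and~\eqref{E:root}, we find
\begin{align*}
(u-D)(\Delta E-E\otimes1)&=1\otimes E_i^{(1)}-[\Omega,E\otimes1]\in M_1,\\
(u+D)(\Delta F-1\otimes F)&=F_i^{(1)}\otimes1-[1\otimes F,\Omega]\in M_2.
\end{align*}
Inverting $u\mp D$ gives the first two lines of~\eqref{E:factor}.

For the third line, put $C_i=(H\otimes H)^{-1}\Delta H$, a series with constant
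term $1$. Applying $\Delta$ to $H=1+[E,F_i^{(1)}]=1+[E_i^{(1)},F]$ gives
\begin{align*}
\Delta H&=H\otimes1+\big[(H\otimes1)A_i,\ F_i^{(1)}\otimes1+1\otimes F_i^{(1)}\big]\\
&=1\otimes H+\big[E_i^{(1)}\otimes1+1\otimes E_i^{(1)},\ (1\otimes H)B_i\big].
\end{align*}
By~\eqref{E:normal}, the first expression shows that the coefficients of $C_i$
lie in $Y^<\otimes Y$, and the second shows that they lie in $Y\otimes Y^>$. The
intersection of these two spaces is $\CB$.
\end{proof}

\begin{Rem}
Writing a current as a resolvent of $\ad T$ is a known device. It is used
in~\cite{GTL2} to prove that the currents act by rational functions.
\end{Rem}

\subsection{Arbitrary shifts}
Call a quotient of $Y_\infty[\eps]$ {\em bounded} if $H_i^{(p)}$ vanishes in it
for all $i$ and all $p\ll0$. The algebras $Y_\mu$, $Y[\eps]$ and $\CY$ are
bounded. For bounded quotients $P,Q$, define an $R$-algebra homomorphism
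$\Delta_{P,Q}\colon\CF\to P\otimes_RQ$ on the free generators by
\begin{equation}\label{E:universal}
\begin{aligned}
E_i(u)&\mapsto E_i(u)\otimes1+\big((H_i(u)\otimes1)A_i(u)\big)_-,\\
F_i(u)&\mapsto1\otimes F_i(u)+\big((1\otimes H_i(u))B_i(u)\big)_-,\\
H_i(u)&\mapsto\big(H_i(u)\otimes H_i(u)\big)C_i(u).
\end{aligned}
\end{equation}
Here $A_i,B_i,C_i$ are the series of Proposition~\ref{P:factor}, carried over by
$Y^<\to P$ and $Y^>\to Q$. All products are taken in the ring of Laurent series
$(P\otimes_RQ)((u^{-1}))$.

\begin{Lem}\label{L:natural}
Let $P,P',Q,Q'$ be bounded quotients. If $\iota_{f,1}$ induces a map $P\to P'$
and $\iota_{1,g}$ induces a map $Q\to Q'$, then
\[
(\iota_{f,1}\otimes\iota_{1,g})\circ\Delta_{P,Q}=\Delta_{P',Q'}\circ\iota_{f,g}.
\]
\end{Lem}

\begin{proof}
The map $\iota_{f,1}$ fixes the $F$'s and $\iota_{1,g}$ fixes the $E$'s, so their
tensor product fixes $A_i,B_i,C_i$. Since $f_i$ is a polynomial, we have
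$(f_i\,(Z)_-)_-=(f_iZ)_-$ for every series $Z$, and likewise for $g_i$. Thus both
sides send $E_i(u),F_i(u),H_i(u)$ respectively to
\begin{gather*}
\big(f_i\,E_i(u)\otimes1+f_i\,(H_i(u)\otimes1)A_i(u)\big)_-,\\
\big(1\otimes g_i\,F_i(u)+g_i\,(1\otimes H_i(u))B_i(u)\big)_-,
\end{gather*}
and $f_ig_i\,(H_i(u)\otimes H_i(u))C_i(u)$.
\end{proof}

\begin{Thm}\label{T:main}
Let $\mu_1,\mu_2$ be any coweights and let $\mu=\mu_1+\mu_2$. The
formulas~\eqref{E:universal} define an algebra homomorphism
$\Delta_{\mu_1,\mu_2}\colon Y_\mu\to Y_{\mu_1}\otimes Y_{\mu_2}$, and
$\Delta_{0,0}=\Delta$. For every pair of antidominant coweights $\eta_1,\eta_2$
we have a commutative square
\begin{equation}\label{E:square}
\begin{CD}
Y_\mu @>{\Delta_{\mu_1,\mu_2}}>> Y_{\mu_1}\otimes Y_{\mu_2}\\
@V{\iota_{\mu,\eta_1,\eta_2}}VV
@VV{\iota_{\mu_1,\eta_1,0}\otimes\iota_{\mu_2,0,\eta_2}}V\\
Y_{\mu+\eta_1+\eta_2} @>{\Delta_{\mu_1+\eta_1,\mu_2+\eta_2}}>>
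Y_{\mu_1+\eta_1}\otimes Y_{\mu_2+\eta_2}.
\end{CD}
\end{equation}
\end{Thm}

\begin{proof}
By Proposition~\ref{P:factor}, the map $\Delta_{Y[\eps],Y[\eps]}$ is the
projection $\CF\to Y[\eps]$ followed by the $R$-linear extension of $\Delta$. In
particular it kills $\CI$.

Choose $N\geq1$ larger than all $\la\mu_1,\alpha_i\ra$ and all
$\la\mu_2,\alpha_i\ra$, and form $\CY$. Lemma~\ref{L:natural} gives
\[
(\iota_{c,1}\otimes\iota_{1,c})\circ\Delta_{\CY,\CY}
=\Delta_{Y[\eps],Y[\eps]}\circ\iota_{c,c}.
\]
The right-hand side kills $\CI$ by~\eqref{E:preserve}. By Lemma~\ref{L:embed}, so
does $\Delta_{\CY,\CY}$. Composing with the quotient map
$\CY\otimes_R\CY\to Y_{\mu_1}\otimes Y_{\mu_2}$, we see that~\eqref{E:universal}
defines a homomorphism $Y_\infty\to Y_{\mu_1}\otimes Y_{\mu_2}$.

Since $C_i(u)=1+O(u^{-1})$, the image of $H_i(u)$ has leading term
$u^{\la\mu_1,\alpha_i\ra}u^{\la\mu_2,\alpha_i\ra}$. So~\eqref{E:mu} holds for this
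image, and the homomorphism factors through $Y_\mu$. The equality
$\Delta_{0,0}=\Delta$ is Proposition~\ref{P:factor}, and~\eqref{E:square} is the
case of Lemma~\ref{L:natural} in which the $f_i$ and $g_i$ are powers of $u$.
\end{proof}

\subsection{Antidominant shifts}
It remains to read off the values on generators by which the coproduct is
specified in~\cite{FKPRW}.

\begin{Cor}\label{C:anti}
Let $\mu_1,\mu_2$ be antidominant, and put $k_i=-\la\mu_1,\alpha_i\ra$ and
$l_i=-\la\mu_2,\alpha_i\ra$. Then $\Delta_{\mu_1,\mu_2}$ is the unique
homomorphism $Y_{\mu_1+\mu_2}\to Y_{\mu_1}\otimes Y_{\mu_2}$ such that
\begin{align*}
E_i^{(r)}&\mapsto E_i^{(r)}\otimes1+\delta_{r,k_i+1}\,1\otimes E_i^{(1)}
\qquad(1\leq r\leq k_i+1),\\
F_i^{(r)}&\mapsto1\otimes F_i^{(r)}+\delta_{r,l_i+1}\,F_i^{(1)}\otimes1
\qquad(1\leq r\leq l_i+1),\\
h_i&\mapsto h_i\otimes1+1\otimes h_i,\\
S_i&\mapsto S_i\otimes1+1\otimes S_i
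-\sum_{\gamma>0}(\alpha_i\cdot\gamma)\,F_\gamma\otimes E_\gamma.
\end{align*}
\end{Cor}

\begin{proof}
In~\eqref{E:universal} we have $(H_i(u)\otimes1)A_i(u)=O(u^{-k_i-1})$ and
$(1\otimes H_i(u))B_i(u)=O(u^{-l_i-1})$. This gives the first formula for
$r\leq k_i$ and the second for $r\leq l_i$. The remaining elements are the images
of $E_i^{(1)},F_i^{(1)},h_i,S_i\in Y$ under $\iota_{0,\mu_1,\mu_2}$. Their
coproducts follow from Theorem~\ref{T:Drinfeld}, because~\eqref{E:square} gives
\[
\Delta_{\mu_1,\mu_2}\circ\iota_{0,\mu_1,\mu_2}
=(\iota_{0,\mu_1,0}\otimes\iota_{0,0,\mu_2})\circ\Delta.
\]

For uniqueness, note that~\eqref{E:S} holds in $Y_{\mu_1+\mu_2}$ as well,
by~\eqref{E:HX} with $p=k_i+l_i$ and $p=k_i+l_i+1$. So the listed elements
generate all $E_i^{(r)}$ and $F_i^{(r)}$, and hence all $H_i^{(p)}$ with
$p\geq1$. The other $H_i^{(p)}$ are scalars.
\end{proof}

\begin{Rem}
Thus for antidominant shifts our map is the one of~\cite[Theorem~4.8]{FKPRW}. For
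general shifts, the map of~\cite[Theorem~4.12]{FKPRW} is defined as the only one
that makes~\eqref{E:square} commute when $\mu_1+\eta_1$ and $\mu_2+\eta_2$ are
antidominant. So the two families coincide. The comparison with the quantum Toda
lattice in~\cite[Section~6]{FKPRW}, which we do not repeat, uses the coproduct
only through Corollary~\ref{C:anti} for $\fg=\fsl_2$.
\end{Rem}

\begin{thebibliography}{FKPRW}

\bibitem[BFN]{BFN}
A.~Braverman, M.~Finkelberg, H.~Nakajima,
{\em Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in
the affine Grassmannian}, Adv. Theor. Math. Phys. {\bf 23} (2019), 75--166.

\bibitem[BK]{BK}
J.~Brundan, A.~Kleshchev,
{\em Shifted Yangians and finite $W$-algebras},
Adv. Math. {\bf 200} (2006), 136--195.

\bibitem[FKPRW]{FKPRW}
M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov, A.~Weekes,
{\em Comultiplication for shifted Yangians and quantum open Toda lattice},
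Adv. Math. {\bf 327} (2018), 349--389; arXiv:1608.03331.

\bibitem[FT1]{FT1}
M.~Finkelberg, A.~Tsymbaliuk,
{\em Multiplicative slices, relativistic Toda and shifted quantum affine
algebras}, arXiv:1708.01795.

\bibitem[FT2]{FT2}
M.~Finkelberg, A.~Tsymbaliuk,
{\em Shifted quantum affine algebras: integral forms in type $A$}
(with appendices by A.~Tsymbaliuk and A.~Weekes), arXiv:1811.12137.

\bibitem[FPT]{FPT}
R.~Frassek, V.~Pestun, A.~Tsymbaliuk,
{\em Lax matrices from antidominantly shifted Yangians and quantum affine
algebras: A-type}, arXiv:2001.04929.

\bibitem[FrT]{FrT}
R.~Frassek, A.~Tsymbaliuk,
{\em Rational Lax matrices from antidominantly shifted extended Yangians:
BCD types}, arXiv:2104.14518.

\bibitem[GTL1]{GTL1}
S.~Gautam, V.~Toledano Laredo,
{\em Yangians and quantum loop algebras},
Selecta Math. {\bf 19} (2013), 271--336; arXiv:1012.3687.

\bibitem[GTL2]{GTL2}
S.~Gautam, V.~Toledano Laredo,
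{\em Yangians, quantum loop algebras, and abelian difference equations},
J. Amer. Math. Soc. {\bf 29} (2016), 775--824.

\bibitem[GNW]{GNW}
N.~Guay, H.~Nakajima, C.~Wendlandt,
{\em Coproduct for Yangians of affine Kac-Moody algebras},
Adv. Math. {\bf 338} (2018), 865--911; arXiv:1701.05288.

\bibitem[HZ]{HZ}
D.~Hernandez, H.~Zhang,
{\em Shifted Yangians and polynomial R-matrices}, arXiv:2103.10993.

\bibitem[HLL]{HLL}
P.-J.~Hu, J.-R.~Li, Y.-F.~Luo,
{\em Levendorskii-type finite presentations and coproducts of shifted quantum
affine superalgebras}, arXiv:2610.05228.

\bibitem[K]{K}
H.~Knight,
{\em Spectra of tensor products of finite dimensional representations of
Yangians}, J. Algebra {\bf 174} (1995), 187--196.

\bibitem[L1]{L1}
S.~Levendorskii,
{\em On generators and defining relations of Yangians},
J. Geom. Phys. {\bf 12} (1993), 1--11.

\bibitem[L2]{L2}
S.~Levendorskii,
{\em On PBW bases for Yangians},
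Lett. Math. Phys. {\bf 27} (1993), 37--42.

\bibitem[KWWY]{KWWY}
J.~Kamnitzer, B.~Webster, A.~Weekes, O.~Yacobi,
{\em Yangians and quantizations of slices in the affine Grassmannian},
Algebra Number Theory {\bf 8} (2014), 857--893.

\bibitem[M]{M}
A.~Molev,
{\em Yangians and their applications},
Handbook of Algebra, Vol.~3, North-Holland, 2003, 907--959; arXiv:math/0211288.

\bibitem[Z]{Z}
H.~Zhang,
{\em Theta series for quantum loop algebras and Yangians}, arXiv:2307.04043.

\end{thebibliography}
\end{document}
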